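\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\col}{\operatorname{color}}

\title{A short proof of the flip classification of domino tilings with two floors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milet and Saldanha attached a Laurent polynomial to each domino tiling of a region with two simply connected floors. For identical floors, they showed that it classifies tilings up to flips once the floors are enlarged, and that its derivative at $1$ suffices once two more floors are added. We give a short proof of these results. Its basis is a single rule: in a row or column of a height function, a flip replaces $a,b,a$ by $a,a,a$. This rule makes the flip classes into an abelian group, and a telescoping sum expresses the class of a tiling in terms of its polynomial. We also prove the accompanying results on trits, and correct the statement on ghost curves.
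\end{abstract}

\section{Introduction}

Domino tilings of plane regions are well understood. Kasteleyn \cite{Kas} counted them by means of determinants, and Thurston \cite{Thu} encoded them by height functions. One consequence of this encoding is that all tilings of a simply connected plane region are related by \emph{flips}, which turn two parallel dominoes filling a $2\times 2$ square.

In three dimensions this fails already for the $3\times3\times2$ box. Milet and Saldanha \cite{MS} (see also \cite{Mil}) explained the failure for regions with two floors by means of a flip invariant $P_t\in\ZZ[q,q^{-1}]$. When the floors are identical, they proved that tilings with the same polynomial can be joined by flips in a larger box with two floors, and that tilings with the same \emph{twist} $P_t'(1)$ can be joined by flips in a box with four floors. They also showed that flips and a second move, the \emph{trit}, connect all tilings of such a region. The twist was later studied in general regions \cite{MS2,FKMS} and in cylinders \cite{Sal}. De Marreiros \cite{Mar} computed the (even) domino group of rectangles of width two using winding numbers, and the coefficients of $P_t$ reappear as conserved charges in \cite{FPK}.

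The substantial part of \cite{MS} is the completeness of $P_t$. There a tiling is drawn as a system of cycles, which is untangled by induction on area. The induction involves a case analysis, and explicit sequences of flips, given by figures, that extract nested cycles, move them and cancel them. A further sequence carries cycles between floors.

In this paper we replace the untangling by a computation. We read the height function of a tiling as a word whose letters are its columns, and observe that flips delete backtracking from this word. It follows that the flip classes form an abelian group. By inserting backtracks, first among the columns and then among the rows, we write any class as a sum with one term for each unit square. This sum is $P_t$, with $q^k$ replaced by the class of a pyramid of height $k$. The result for four floors then comes from one mirror symmetry.

Several ingredients have precedents. Saldanha \cite{Sal} made tilings of cylinders into a group under concatenation, with inverses given by reflection, and showed that mirror symmetric tilings can be flipped to the vertical one; we repeat a small case of that argument in Section \ref{sec:four}. Doubling of rows and columns is used in \cite{LMSST} to construct a second homotopy group for digital images, and our Lemmas \ref{lem:back} and \ref{lem:group} are analogues of results there. Commutativity is the Eckmann--Hilton argument \cite{EH}. The telescoping is modeled on the usual construction of generators for the fundamental group of a graph, and our pyramids play the part of the boxed jewels of \cite{MS}. The contribution of this paper is the decomposition of Lemma \ref{lem:sum} and the proof it leads to. We use no result from the works cited.

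One assertion needs a correction. For unequal floors, $P_t$ depends on auxiliary \emph{ghost curves}, and Theorem 1(i) of \cite{MS} says that changing them multiplies all the polynomials by one power of $q$. This is true when the common part of the floors is connected, but false in general (Example \ref{ex:ghost}). We prove the general rule, and show that the original assertion holds in every region for a natural class of ghost curves. All other parts of Theorems 1 and 2 of \cite{MS} are proved as stated.

Section \ref{sec:defs} fixes the notation. Sections \ref{sec:two} and \ref{sec:trits} define $P_t$ and follow it through flips and trits, along the lines of \cite{MS}. Section \ref{sec:duplex} introduces height functions, and Section \ref{sec:space} contains the main argument. Connectivity by flips and trits is proved in Section \ref{sec:conn}, and four floors are treated in Section \ref{sec:four}. The theorems are collected in Section \ref{sec:concl}.

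\section{Definitions and Notation}
\label{sec:defs}

A \emph{square} is a set $[x,x+1]\times[y,y+1]$ and a \emph{cube} is a set $(x,y,z)+[0,1]^3$, with $x,y,z\in\ZZ$. Either is \emph{white} if the sum of these integers is even, and \emph{black} otherwise. We put $\col(s)=1$ for a black square and $\col(s)=-1$ for a white one. The $z$ axis points down. For $p\in\ZZ^2$, let $Q_p=p+[-\frac12,\frac12]^2$; its vertices are the centers of the four squares around $p$. Its boundary $\partial Q_p$ is oriented counterclockwise as seen from above.

A \emph{two-story region} is a set $R=(D_0\times[0,1])\cup(D_1\times[1,2])$, where each \emph{floor} $D_i$ is a connected and simply connected finite union of squares. It is a \emph{duplex region} if $D_0=D_1$. A \emph{dimer} is a union of two cubes with a common face, oriented from its white cube to its black cube. A \emph{tiling} is a partition of the cubes of a region into dimers. A dimer is \emph{flat} if it lies in one floor, and is a \emph{$z$ dimer} otherwise. In a region with two floors, a square occupied by a $z$ dimer is called a \emph{jewel}.

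A \emph{flip} retiles a $2\times2\times1$ block, in any position, that is filled by two dimers. A \emph{trit} acts on three mutually perpendicular dimers in a $2\times2\times2$ block, and replaces them by the other three dimers covering the same six cubes. These six cubes form a hexagon around the diagonal that joins the two unused cubes, which need not belong to the region. The new dimers all run one way around the hexagon, and the old ones run the other way. The trit is \emph{positive} if the new dimers run counterclockwise when we look from the unused white cube toward the unused black one. This handedness is unchanged by rotations and by exchanging the colors.

Let $t$ be a tiling of a duplex region $R$, and let $B\supset R$ be a box with floors between $z=0$ and $z=2$, or between $z=0$ and $z=4$. The \emph{embedding} of $t$ in $B$ is obtained by filling the rest of $B$ with $z$ dimers that join the first floor to the second, or the third to the fourth.

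\section{Two-story regions}
\label{sec:two}

Let $t$ be a tiling of a two-story region. Project each flat dimer to the oriented unit segment joining the centers of its two squares, and let $\delta_t$ be the sum of these segments, regarded as a $1$-chain. Two \emph{stacked} dimers, one directly above the other, cancel in $\delta_t$.

Let $K$ be the union of the closed squares common to both floors. Such a square carries one white and one black cube, so either it is a jewel, or one segment enters it and one leaves it. A square that lies in just one floor is a \emph{hole}. It is a \emph{source} if its cube is black, so that a segment ends there, and a \emph{sink} otherwise. Since $R$ is tileable, there are as many sources as sinks. A system of \emph{ghost curves} is a family $\Gamma$ of curves in $\RR^2\setminus K$ that join the centers of the sources bijectively to the centers of the sinks. We use the same $\Gamma$ for all tilings of $R$; for a duplex region it is empty.

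Such systems exist, because the complement of each floor is connected. Indeed, fix a distant point $o$, and join each hole to $o$ by a path avoiding the floor that does not contain this hole. Concatenating these paths in pairs gives ghost curves, which we call \emph{standard}.

The chain $\delta_t+\Gamma$ is closed. Let $w_t$ be its winding number function, and let $k_t(j)$ be the value of $w_t$ at the center of a jewel $j$. The invariant of \cite{MS} is
\[
P_t(q)=\sum_{j \text{ jewel}}\col(j)\,q^{k_t(j)}.
\]

\begin{prop}\label{prop:ghost}
A change of ghost curves multiplies the terms of $P_t$ coming from each component of $K$ by a power of $q$ that does not depend on $t$. If $K$ is connected, or if both systems are standard, there is a single power for all of $K$.
\end{prop}
\begin{proof}
Passing from $\Gamma$ to $\Gamma'$ adds to $w_t$ the winding number of $\Gamma'-\Gamma$. This closed chain avoids $K$, so its winding number is constant on each component of $K$. If both systems are standard, $\Gamma'-\Gamma$ is a sum of closed curves, each of which avoids an entire floor. As each floor is connected and contains $K$, the winding number is then constant on $K$.
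\end{proof}

\begin{example}\label{ex:ghost}
For arbitrary ghost curves, the powers may differ. Name each square by its corner with least coordinates. Let $D_0$ consist of $(0,0)$, $(1,0)$, $(2,0)$, and let $D_1$ consist of $(0,0)$, $(0,1)$, $(1,1)$, $(2,1)$, $(2,0)$. The eight cubes form a cycle, so there are two tilings. One has its only jewel at $(0,0)$, and the other at $(2,0)$. The loop through the centers of the eight squares surrounding $(0,0)$ avoids $K$ and visits the hole $(1,0)$. Attaching it to the ghost curve at that hole multiplies the first polynomial by $q^{\pm1}$ and leaves the second unchanged.
\end{example}

\begin{prop}\label{prop:flip}
A flip in a two-story region does not change $P_t$.
\end{prop}
\begin{proof}
A flip within one floor adds $\pm\partial Q_p$ to $\delta_t$, for some $p$. This changes $w_t$ only on $Q_p$, which contains the center of no jewel. Any other flip exchanges a stacked pair with two adjacent jewels, and does not change $\delta_t$. The segment joining the centers of these jewels meets neither $\delta_t$ nor $\Gamma$. They therefore have equal exponents and opposite colors, and their terms cancel.
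\end{proof}

\section{The effect of trits on $P_t$}
\label{sec:trits}

\begin{prop}\label{prop:trit}
If a positive trit in a two-story region takes $t_0$ to $t_1$, then $P_{t_1}-P_{t_0}=q^k(q-1)$ for some $k\in\ZZ$.
\end{prop}
\begin{proof}
The trit occupies the four squares around a point $p$, and moves a jewel $j$ to the diagonally opposite square $j'$, of the same color. We have $\delta_{t_1}-\delta_{t_0}=\varepsilon\,\partial Q_p$, where $\varepsilon=1$ if the new dimers run counterclockwise as seen from above, and $\varepsilon=-1$ otherwise. The unused cube of the upper floor belongs to a square adjacent to $j$, so it is white exactly when $j$ is black. Positivity thus means that $\varepsilon=\col(j)$.

The diagonal of $Q_p$ from the center of $j$ to that of $j'$ lies in $K$, and so avoids $\Gamma$. Hence
\[
k_{t_1}(j')=w_{t_1}(p)=w_{t_0}(p)+\varepsilon=k_{t_0}(j)+\varepsilon .
\]
No other jewel is affected. With $n=k_{t_0}(j)$, the difference of the polynomials is $\varepsilon(q^{n+\varepsilon}-q^n)$, which is $q^n(q-1)$ or $q^{n-1}(q-1)$.
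\end{proof}

\section{Duplex regions and height functions}
\label{sec:duplex}

From now on we extend each tiling of a duplex region $D\times[0,2]$ by jewels to the whole slab $\RR^2\times[0,2]$. More generally, we allow any tiling $t$ of the slab with finitely many flat dimers. Let $h_t$ be the restriction of $w_t$ to $\ZZ^2$, the set of corners of the squares. If $t$ comes from $D\times[0,2]$, then $h_t$ vanishes outside the interior of $D$, because $D$ is simply connected.

A \emph{height function} is a finitely supported map $h:\ZZ^2\to\ZZ$ such that, for every square, the absolute differences of $h$ along its four sides add up to at most $2$. In other words, as we go around a square, either $h$ is constant, or it goes up by $1$ once and down by $1$ once. Each $h_t$ is a height function, since $\delta_t$ enters and leaves each square at most once.

Conversely, let $h$ be a height function. The chain $\sum_p h(p)\,\partial Q_p$ enters and leaves exactly once each square on which $h$ is not constant, and misses the other squares. Lift each of its segments to the floor in which it runs from a white cube to a black cube, and make the other squares jewels. This gives the unique tiling $t_h$ with height function $h$ and no stacked pairs. Any other tiling with height function $h$ becomes $t_h$ when its stacked pairs are flipped into jewels.

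We write $h\sim g$ if finitely many flips in the slab join $t_h$ to $t_g$, and denote the class of $h$ by $[h]$. The following is all that we need to know about flips in the slab.

\begin{lemma}\label{lem:aba}
Suppose that three consecutive entries in a row or column of a height function $h$ are $a,b,a$. Replacing $b$ by $a$ gives a height function $h'\sim h$. The flips involved occupy only the four squares around the middle point $p$.
\end{lemma}
\begin{proof}
Assume $b\ne a$. Then $t_h$ has two dimers that project to opposite sides of $Q_p$, running in opposite directions. They start from squares of the same color, so they lie in the same floor. Flipping them changes $h$ only at $p$, and removes the jumps from $p$ to its two neighbors. The resulting tiling has height function $h'$. Finally, flip any stacked pair that has been created.
\end{proof}

\section{The invariant in more space}
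\label{sec:space}

\begin{prop}\label{prop:space}
Two tilings $t_0,t_1$ of a duplex region satisfy $P_{t_0}=P_{t_1}$ if and only if their embeddings in some box with two floors are joined by flips.
\end{prop}

We read a height function as a doubly infinite word whose letters are its columns $h(x,\cdot)$, almost all equal to $0$. Two columns are \emph{compatible} if the defining condition holds on all squares between them when they are placed side by side. This relation is symmetric. Whatever we prove for columns also holds for rows.

\begin{lemma}\label{lem:back}
Replacing three consecutive columns $u\,v\,u$ by the single column $u$, and moving all later columns two units to the left, does not change the class of a height function.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:aba}, a column between two copies of $u$ can be turned into $u$, one entry at a time. Reversing this process, it can then be turned into any column compatible with $u$. Therefore
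\[
\cdots u\,v\,u\,c_1c_2c_3\cdots\ \sim\
\cdots u\,c_1\,u\,c_1c_2c_3\cdots\ \sim\
\cdots u\,c_1c_2\,c_1c_2c_3\cdots\ \sim\ \cdots .
\]
The extra pair of letters moves one place to the right at each step, until it disappears among the zero columns.
\end{proof}

It follows that a palindromic subword of odd length can be replaced by its first letter. Also, by deleting or inserting zero columns and rows, we see that \emph{even translations}, those by vectors of $2\ZZ^2$, preserve classes.

Call $h$ and $g$ \emph{separated} if their supports lie strictly on opposite sides of a line $x=n$ or $y=n$, with $n\in\ZZ$. In this case $h+g$ is a height function.

\begin{lemma}\label{lem:group}
The classes form an abelian group $G$, in which $[h]+[g]=[h+g]$ whenever $h$ and $g$ are separated. Reflection in a line $x=n$ or $y=n$, with $n\in\ZZ$, takes each class to its negative.
\end{lemma}
\begin{proof}
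Suppose that $h$ is separated from $g$ and lies to its left. By inserting pairs of zero columns between them, we can move $g$ arbitrarily far to the right without changing $[h+g]$. Any given finite sequences of flips on $h$ and on $g$ can then be performed independently. So, for this relative position, $[h+g]$ depends only on $[h]$ and $[g]$. The same holds for the other three relative positions. After an even translation, $g$ can be put on a prescribed side of $h$ in both coordinates at once, so the four operations coincide. The common operation is thus commutative. It is clearly associative, with neutral element $[0]$.

Let $\bar h$ be the mirror image of $h$ in a line $x=n$ to the right of its support. The word of $h+\bar h$ is a palindrome centered at a column, so $[h]+[\bar h]=0$. Changing $n$ changes $\bar h$ by an even translation.
\end{proof}

We now decompose an arbitrary class. For $r\ge0$, let $T_r(a)$ be the point of $[-r,r]$ nearest to $a$. For integers $N,d\ge0$, put $\rho_N(d)=\max(0,N-\lceil d/2\rceil)$. As $d$ increases, $\rho_N(d)$ takes the values
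\[
N,\ N-1,\ N-1,\ N-2,\ N-2,\ \dots,\ 0,\ 0,\ \dots .
\]
Let $f$ be the restriction of a height function to the corners of a square $s$, with $|f|\le N$. Its \emph{cone} is the function
\[
C_N(s,f)(p)=T_{\rho_N(d)}\bigl(f(p_s)\bigr)\qquad(p\in\ZZ^2),
\]
where $p_s$ is the corner of $s$ nearest to $p$, and $d=\|p-p_s\|_\infty$. When $f$ is a constant $k$, the cone is a pyramid with concentric square terraces, and is clearly a height function. Fix a black square $s_0$, and put
\[
\beta_k=[C_{|k|}(s_0,k)]\in G\qquad(k\in\ZZ).
\]
Note that $\beta_0=0$.

\begin{lemma}\label{lem:sum}
If $h$ is a height function with $|h|\le N$, then the cones $C_N(s,h|_s)$ are height functions, and
\[
[h]=\sum_{s}\,[C_N(s,h|_s)],
\]
where $s$ runs over all squares.
\end{lemma}
\begin{proof}
For a column $c$ of $h$, put $c^{d}=T_{\rho_N(d)}\circ c$, so that $c^0=c$ and $c^{2N}=0$. The columns $c^d$ and $c^{d+1}$ are compatible. Indeed, they are $T_r\circ c$ and either $T_r\circ c$ or $T_{r-1}\circ c$. On a square between them, either the two columns agree, or, up to sign and order, one has entries $r,r$ or $r,r-1$ and the other has entries $r-1,r-1$. In each case the four differences add up to at most $2$.

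Let $c_x$ be the column of $h$ at $x$. Let $h^x$ be the height function with word
\[
\cdots 0\ c_x^{2N}\cdots c_x^{1}\,c_x^{0}\ c_{x+1}^{0}\,c_{x+1}^{1}\cdots c_{x+1}^{2N}\ 0\cdots,
\]
where $c_x^0$ is in position $x$. Take an interval of columns of $h$ that covers its support and begins and ends with a zero column. Replace each column $c$ in this interval by the palindrome
\[
c^0\,c^1\cdots c^{2N}\cdots c^1\,c^0 .
\]
By Lemma \ref{lem:back}, the class does not change. The middle columns of the palindromes are zero, and they separate the new function into translates of the $h^x$. These translations are even, because each palindrome adds $4N$ columns. Hence $[h]=\sum_x[h^x]$.

Now apply the same argument to the rows of each $h^x$. Since $T_r\circ T_{r'}=T_{\min(r,r')}$, the summand obtained from rows $y$ and $y+1$ is $C_N(s,h|_s)$, with $s=[x,x+1]\times[y,y+1]$.
\end{proof}

\begin{lemma}\label{lem:cone}
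We have $[C_N(s,f)]=\col(s)\,\beta_m$, where $m$ is the value of $f$ nearest to $0$.
\end{lemma}
\begin{proof}
First, the class does not depend on $N$. If $|f|\le N-1$, then on each side of $s$ the three columns at distances $0,1,2$ are equal. Delete two of them on each side, and do the same with the rows. Since $\rho_N(d+2)=\rho_{N-1}(d)$, what remains is an even translate of $C_{N-1}(s,f)$.

Next, we may replace $f$ by the constant $m$. If $f$ is not constant, take $N=|m|+1$. Then $C_N(s,f)$ and $C_N(s,m)$ differ only at those corners of $s$ where $f\ne m$, and both equal $m$ at distance $1$ from $s$. These exceptional corners form a proper subset of the four corners. As long as any remain, some side of $s$ contains exactly one of them. Its two neighbors along the line of this side have value $m$, so Lemma \ref{lem:aba} changes its value to $m$.

Finally, reflection in a side of $s$ takes $C_{|m|}(s,m)$ to the same pyramid over an adjacent square. By Lemma \ref{lem:group}, moving to an adjacent square therefore changes the sign of the class, just as it changes the sign of the color.
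\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:space}]
By Lemmas \ref{lem:sum} and \ref{lem:cone}, $[h]=\sum_s\col(s)\beta_{m(s)}$, where $m(s)$ is the value of $h|_s$ nearest to $0$. The squares on which $h$ is not constant are paired by the flat dimers in the upper floor of $t_h$. The two squares of a pair have opposite colors. They also have the same $m(s)$, since both values of $h$ on either square occur on their common side. Their terms cancel, and we are left with
\begin{equation}\label{eq:jewels}
[h]=\sum_{j\text{ jewel of }t_h}\col(j)\,\beta_{h(j)},
\end{equation}
where $h(j)$ is the constant value of $h$ on the corners of $j$.

Let $t$ be a tiling of $D\times[0,2]$. Flipping its stacked pairs preserves $h_t$ and $P_t$, and the jewels outside $D$ contribute $\beta_0=0$. So \eqref{eq:jewels} says that
\begin{equation}\label{eq:main}
P_t=\sum_k a_kq^k\quad\Longrightarrow\quad[h_t]=\sum_k a_k\beta_k .
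\end{equation}
If $P_{t_0}=P_{t_1}$, it follows that $t_0$ and $t_1$ are joined by finitely many flips in the slab. Any box that contains the region and these flips will do.

Conversely, embedding in a given box with two floors adds the same constant to every $P_t$, because the new jewels have winding number $0$. Now apply Proposition \ref{prop:flip} to the box.
\end{proof}

\section{Connectivity by flips and trits}
\label{sec:conn}

\begin{prop}\label{prop:conn}
Any two tilings of a duplex region are joined by flips and trits within the region.
\end{prop}
\begin{proof}
It suffices to join $t_h$ to the tiling by jewels, where $h$ is the height function of a tiling of $D\times[0,2]$. We show that $\sum_p|h(p)|$ can be decreased if $h\ne0$. Exchanging the floors changes the sign of $h$, so we may assume that $k=\max h>0$. Among the points where $h=k$, choose $p=(x,y)$ with $y$ maximal, and then with $x$ maximal. Thus $h(x+1,y)=h(x,y+1)=k-1$.

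If $h(x-1,y)$ or $h(x,y-1)$ equals $k-1$, Lemma \ref{lem:aba} lowers $h(p)$. Otherwise both equal $k$, and so $h(x-1,y+1)=k-1$. If $h(x-1,y-1)=k-1$, Lemma \ref{lem:aba} lowers $h(x-1,y)$. In the remaining case, the square $[x-1,x]\times[y-1,y]$ is a jewel. Its $z$ dimer and the dimers crossing the sides from $p$ to $(x+1,y)$ and to $(x,y+1)$ admit a trit. This trit changes $h$ only at $p$, and removes the two jumps, so it lowers $h(p)$.

Each of these moves, including the subsequent flipping of stacked pairs, occupies the four squares around a point where $h\ne0$. Such a point is interior to $D$, so the moves stay in the region.
\end{proof}

\section{The invariant in four floors}
\label{sec:four}

\begin{prop}\label{prop:four}
If two tilings $t_0,t_1$ of a duplex region satisfy $P_{t_0}'(1)=P_{t_1}'(1)$, then their embeddings in some box with four floors are joined by flips.
\end{prop}
\begin{proof}
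A pair $(h,g)$ of height functions gives a tiling of $\RR^2\times[0,4]$, with $t_h$ in the upper two floors and $t_g$ in the lower two. Being joined by finitely many flips in four floors defines an equivalence relation $\approx$ on $G\times G$. It is preserved when the same element is added to both sides, since that element can be represented far away from the flips.

Let $b=C_1(s_0,1)$, the indicator function of the corners of $s_0$, and let $U$ be the $3\times3$ block of squares centered at $s_0$. The flat dimers of $t_b$ form a ring over $U\setminus s_0$. Let $t_g$ be the mirror image of $t_b$ in the plane $z=2$. Given $k\in\ZZ$, take a height function $h$ equal to $k$ on $U$, for instance $C_{|k|+1}(s_0,k)$. Then $t_{h+b}$ agrees with $t_b$ over $U$, and with $t_h$ elsewhere. Thus nine jewels of height $k$, with total color $1$, have been replaced by one black jewel of height $k+1$. By \eqref{eq:jewels},
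\[
[h+b]-[h]=\beta_{k+1}-\beta_k .
\]

Over $U$, the tiling $(h+b,g)$ is mirror symmetric, and we can flip it to $(h,0)$ as follows. First flip each flat dimer of the second floor together with its mirror image in the third. Now each flat dimer of the first floor lies above two $z$ dimers, which lie above its mirror image in the fourth floor. Flip these two $z$ dimers, then the upper stacked pair, and then the lower one. This leaves only $z$ dimers over $U$, joining the first floor to the second and the third to the fourth.

Consequently $(\beta_{k+1}-\beta_k,[g])\approx(0,0)$ for every $k$, where $g$ does not depend on $k$. Comparing with the case $k=0$ gives $(\beta_{k+1}-\beta_k,0)\approx(\beta_1,0)$, and hence $(\beta_k,0)\approx(k\beta_1,0)$ for all $k\in\ZZ$. By \eqref{eq:main},
\[
([h_t],0)\approx\bigl(P_t'(1)\,\beta_1,\,0\bigr).
\]
So $([h_{t_0}],0)\approx([h_{t_1}],0)$, and we take a box containing the region and the finitely many flips involved.
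\end{proof}

\section{Conclusion}
\label{sec:concl}

We have obtained Theorems 1 and 2 of \cite{MS}, with the first item of Theorem 1 amended as Example \ref{ex:ghost} requires.

\begin{theo}[The polynomial invariant]
Let $R$ be a two-story region, and let $t_0,t_1$ be tilings of $R$.
\begin{enumerate}[label=(\roman*)]
\item The polynomials $P_t$ are determined by a choice of ghost curves, and standard ghost curves always exist. If the common part $K$ of the floors is connected, or if only standard ghost curves are used, a different choice multiplies all the $P_t$ by the same power of $q$. In general there is one such power for each component of $K$.
\item If $t_0$ and $t_1$ are joined by flips, then $P_{t_0}=P_{t_1}$.
\item If $R$ is duplex, then $P_{t_0}=P_{t_1}$ if and only if the embeddings of $t_0$ and $t_1$ in some box with two floors are joined by flips.
\item If $R$ is duplex and $P_{t_0}'(1)=P_{t_1}'(1)$, then the embeddings of $t_0$ and $t_1$ in some box with four floors are joined by flips.
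\end{enumerate}
\end{theo}
\begin{proof}
Standard ghost curves were constructed in Section \ref{sec:two}. The four items are then Propositions \ref{prop:ghost}, \ref{prop:flip}, \ref{prop:space} and \ref{prop:four}, in this order.
\end{proof}

\begin{theo}[The trit]
Let $R$ be a two-story region.
\begin{enumerate}[label=(\roman*)]
\item A positive trit adds $q^k(q-1)$ to $P_t$, for some $k\in\ZZ$, and so increases $P_t'(1)$ by $1$.
\item If $R$ is duplex, any two of its tilings are joined by flips and trits.
\end{enumerate}
\end{theo}
\begin{proof}
These are Propositions \ref{prop:trit} and \ref{prop:conn}.
\end{proof}

\end{document}
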